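\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathscr{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ph}{Ph}
\newcommand{\suppo}{\supp^{\mathrm{o}}}
\newcommand{\ses}{\T\times X\overset{\iota}{\to}E\overset{\pi}{\to}G}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Reconstruction for smooth Cartan triples]{A short proof of the reconstruction theorem for smooth Cartan triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

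\begin{document}

\begin{abstract}
We give a short proof of the theorem of Duwenig and Sims that relates Lie twists over effective \'etale Lie groupoids to smooth Cartan triples. We show that one identity for the phases of normalisers, applied to four kinds of composable pairs, yields the atlas on the Weyl twist and the smoothness of the structure maps of both the twist and the Weyl groupoid. In particular, two of the four axioms for a smooth Cartan triple are redundant. We also show that the clause of the theorem asserting that the given normalisers are smooth holds in general only on their open supports, and we determine exactly when they are smooth everywhere.
\end{abstract}

\maketitle

\section{Introduction}

The idea behind this note is that the smooth structure on a twisted \'etale groupoid can be read off from one family of functions on its unit space: the phases of the conditional expectations of products of three normalisers.

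Kumjian \cite{Kum} and Renault \cite{Ren} showed that a Cartan pair $B\subseteq A$ of $C^*$-algebras is modelled by a twist $\ses$, its \emph{Weyl twist}, over an effective \'etale groupoid with unit space $X=\widehat B$. Elements of $A$ become functions on $E$, the conditional expectation $P$ becomes restriction to $X$, and the normalisers of $B$ become the functions supported over bisections. Connes \cite{Con} showed how spectral data can supply a smooth structure on the spectrum of a commutative algebra. So one may suppose that $X$ is a manifold, and ask what further data make $G$ and $E$ smooth.

Duwenig and Sims \cite{DS} answered this question. They defined a \emph{smooth Cartan triple} $(A,B,\sN)$ by imposing four axioms on a family $\sN$ of normalisers. Their main theorem \cite[Theorem~5.17]{DS} says that Lie twists over effective \'etale Lie groupoids give rise to such triples, and that the Weyl twist of any such triple is a Lie twist. Their proof, which is the only one we know of, has three stages. It makes $G$ into a Lie groupoid by studying conjugation by normalisers. It then develops a theory of families of local sections of twists, using the quotient manifold theorem, extension of functions from submanifolds, and rigidity of principal bundles. Finally it translates between sections and normalisers.

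Our proof has two parts, one for each direction. To pass from a triple to a twist, we work directly with the phase $u_n=n/|n|$ of each $n\in\sN$, and use the maps $(u_n,r)$ as charts on $E$. The convolution formula gives
\[
 u_n(e)\,u_m(f)=\Ph\bigl(P(nmk^*)\bigr)(r(e))\;u_k(ef),
\]
where $\Ph$ denotes the phase, and one of the axioms says that the first factor on the right is smooth. The key point is that $\sN$ contains $C_c^\infty(X)$, so that any one of $n,m,k$ can be a test function. Taking $n$ to be a bump function shows that the charts are compatible. Taking $m$ to be locally $\exp(it)$, for a coordinate $t$, shows that the source map is smooth, and this makes $G$ a Lie groupoid. Taking $k$ to be a bump function shows that inversion is smooth, and the identity as it stands shows that multiplication is smooth. To pass from a twist to a triple, we produce smooth normalisers by averaging over the circle and observe that the compactly supported ones form a $*$-semigroup. All four axioms follow at once.

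One clause of the theorem needs correcting. It is stated in \cite{DS} that $\sN\subseteq C^\infty(E)$. Read literally, this is false (Example~\ref{ex}). What the argument in \cite{DS} establishes, and what we prove, is that each $n\in\sN$ is smooth where it is nonzero. We prove every other assertion of the theorem as stated, and add a necessary and sufficient condition for the literal inclusion.

Several ingredients are not new. Formula~\eqref{eq:two} is a form of \cite[Lemma~4.4]{Ren}, and~\eqref{eq:three} occurs in the proof of \cite[Lemma~5.5]{DS}. Our charts are equivalent to those of \cite[Theorem~4.15]{DS}, and building a central extension from locally smooth cocycle data is familiar for Lie groups \cite{Neeb,Woc}. Lemma~\ref{lem:G} is a version of \cite[Proposition~3.7]{DS}, and averaging over the circle is a standard device. Our contribution is to derive the whole Lie structure from the one identity, which removes the need for the intermediate theory. We use no result of \cite{DS}.

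Section~\ref{sec:prelim} contains background, Section~\ref{sec:G} treats the groupoid, and Section~\ref{sec:E} treats the twist. We deduce the theorem in Section~\ref{sec:triples}, and close with remarks on the axioms and on non-\'etale groupoids. An appendix lists the textbook facts (D1)--(D4) about manifolds that we use.

\section{Preliminaries: twists and normalisers}\label{sec:prelim}

Here we fix notation, quote what we need from Kumjian--Renault theory, and prove two elementary lemmas about normalisers.

Groupoids are locally compact and Hausdorff, and smooth structures always induce the given topology. We write $X$ for the unit space of $G$. If $G$ is \'etale, then $X$ is open and closed in $G$, and the open bisections form a base that is closed under products and inverses. We call $G$ \emph{effective} if the interior of its isotropy is $X$.

\begin{defn}
A \emph{twist} over $G$ is a sequence $\ses$ of groupoid homomorphisms in which $\pi$ is a continuous open surjection, $\iota$ is a homeomorphism onto $\pi^{-1}(X)$ with $\pi(\iota(z,x))=x$, and $\iota(z,r(e))e=e\,\iota(z,s(e))$. Here the unit space of $E$ is identified with $X$ via $x\mapsto\iota(1,x)$.

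A \emph{Lie groupoid} is a groupoid that is a manifold, in which the units form an embedded submanifold, $r$ and $s$ are submersions onto it, and multiplication and inversion are smooth. It is \emph{\'etale} if $r$ and $s$ are local diffeomorphisms. A \emph{Lie twist} is a twist in which $G$ and $E$ are Lie groupoids, $\pi$ is a submersion and $\iota$ is smooth.
\end{defn}

The formula $z\cdot e=\iota(z,r(e))e$ defines a free action of $\T$ whose orbits are the fibres of $\pi$. In a Lie twist this action is smooth, and so is the identification of the two unit spaces.

A \emph{normaliser} of $B\subseteq A$ is an element $n\in A$ with $nBn^*\cup n^*Bn\subseteq B$. The pair is \emph{Cartan} if $B$ is maximal abelian, its normalisers span a dense subspace of $A$, and there is a faithful conditional expectation $P\colon A\to B$. (Such a $B$ contains an approximate unit for $A$ by \cite[Theorem~2.6]{Pitts}.)

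The following purely topological theorem is also the starting point of \cite{DS}. See \cite[Propositions 4.1, 4.3, 4.8 and Theorems 5.2, 5.9]{Ren}, and \cite{Raad} for the nonseparable case.\footnote{Renault uses functions with $a(z\cdot e)=\bar z a(e)$. Replacing $\iota(z,x)$ by $\iota(\bar z,x)$ interchanges the two conventions and has no effect on smoothness.}

\begin{thm}[Kumjian, Renault]\label{thm:KR}
Let $E$ be a twist over an effective \'etale groupoid $G$. The elements of $A=C_r^*(G;E)$ are continuous functions on $E$ satisfying $a(z\cdot e)=za(e)$ and $\|a\|_\infty\le\|a\|$. The space $C_c(G;E)$ of all compactly supported continuous equivariant functions is dense in $A$, and
\[
 (aa')(g)=\sum_{\pi(e)\in r^{-1}(r(g))}a(e)\,a'(e^{-1}g),
 \qquad a^*(e)=\overline{a(e^{-1})},
\]
where one lift $e$ is chosen for each arrow. The functions vanishing off $\pi^{-1}(X)$ form a Cartan subalgebra $B$, identified with $C_0(X)$ by restriction. Its unique conditional expectation is $P(a)=a|_X$. An element $a$ is a normaliser if and only if $\pi(\{a\ne0\})$ is a bisection.

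Conversely, every Cartan pair is isomorphic to the pair obtained in this way from its Weyl twist.
\end{thm}

We always identify a Cartan pair with this model. The Weyl twist is second countable when $A$ is separable. Otherwise, the word ``manifold'' should be read without that requirement for $G$ and $E$; our arguments do not use it.

\begin{ntn}
For a function $h$, we write $\suppo(h)=\{h\neq0\}$, and $\Ph(h)=h/|h|$ on $\suppo(h)$. For a normaliser $n$, put
\[
 E_n=\suppo(n)\subseteq E,\qquad U_n=\pi(E_n),\qquad u_n=\Ph(n)\colon E_n\to\T .
\]
The map $e\mapsto\overline{u_n(e)}\cdot e$ is $\T$-invariant, so it equals $\sigma_n\circ\pi$ for a section $\sigma_n\colon U_n\to E_n$ of $\pi$. When $X$ is a manifold, we write $B^\infty=C^\infty(X)\cap C_0(X)$. When $E$ is a manifold, $C_c^\infty(G;E)$ is the set of smooth elements of $C_c(G;E)$.
\end{ntn}

\begin{lemma}\label{lem:formulas}
Let $n,m$ be normalisers, let $a\in A$, and let $(e,f)\in E^{(2)}$. Then
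\begin{alignat}{2}
 (na)(ef)&=n(e)\,a(f) &\quad&\text{if $U_n\cup\{\pi(e)\}$ lies in a bisection,}\label{eq:one}\\
 P(na^*)(r(e))&=n(e)\,\overline{a(e)} &&\text{if $e\in E_n$,}\label{eq:two}\\
 P(nma^*)(r(e))&=n(e)\,m(f)\,\overline{a(ef)} &&\text{if $e\in E_n$ and $f\in E_m$.}\label{eq:three}
\end{alignat}
\end{lemma}

\begin{proof}
In the sum defining $(na)(ef)$, only the arrow $\pi(e)$ can contribute. This gives~\eqref{eq:one}. Applying it to $a^*$ and $f=e^{-1}$ gives~\eqref{eq:two}. Applying~\eqref{eq:two} to the normaliser $nm$ at the point $ef$ gives~\eqref{eq:three}.
\end{proof}

In particular, $\suppo(nn^*)=r(U_n)$ and $\suppo(n^*n)=s(U_n)$. Also $(bab')(e)=b(r(e))\,a(e)\,b'(s(e))$ for $b,b'\in B$.

\begin{lemma}\label{lem:chart}
For each normaliser $n$, the map
\[
 \Phi_n=(u_n,r)\colon E_n\to\T\times r(U_n)
\]
is an equivariant homeomorphism. Suppose that $X$, $G$ and $E$ are manifolds, that $r\colon G\to X$ is a local diffeomorphism, that $\pi$ is a submersion, and that the $\T$-action and $u_n$ are smooth. Then $\sigma_n$ is smooth and $\Phi_n$ is a diffeomorphism.
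\end{lemma}

\begin{proof}
The inverse of $\Phi_n$ is $(z,r(\gamma))\mapsto z\cdot\sigma_n(\gamma)$ for $\gamma\in U_n$. The section $\sigma_n$ is continuous because $\sigma_n\circ\pi$ is continuous and $\pi$ is open. Under the extra hypotheses $\sigma_n\circ\pi$ is smooth, so $\sigma_n$ is smooth by (D2).
\end{proof}

\section{\'Etale groupoids over a manifold}\label{sec:G}

An \'etale groupoid inherits a smooth structure from its unit space. The only obstruction to its being a Lie groupoid is the smoothness of the source map.

\begin{lemma}\label{lem:G}
Let $G$ be an \'etale groupoid whose unit space $X$ is a manifold. Then $G$ has a unique smooth structure for which $r$ is a local diffeomorphism. If $s$ is smooth for this structure, then $G$ is an \'etale Lie groupoid. No other structure makes $G$ a Lie groupoid over the manifold $X$.
\end{lemma}

\begin{proof}
The transition maps between the restrictions of $r$ to open bisections are identity maps, so (D1) gives the first assertion. In this structure $X$ is an open submanifold, and a continuous map $\phi$ into $G$ is smooth as soon as $r\circ\phi$ is.

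Suppose that $s$ is smooth. Since $r(\gamma^{-1})=s(\gamma)$, inversion is smooth. Being an involution, it is a diffeomorphism, and so $s$ is a local diffeomorphism. Since $r(\gamma\eta)=r(\gamma)$, multiplication is smooth.

For any Lie-groupoid structure on $G$, the map $r$ is a submersion with discrete fibres. So it is a local diffeomorphism by (D2).
\end{proof}

\section{Lie twists and their normalisers}\label{sec:E}

The two propositions of this section contain the substance of the proof. The first builds a Lie twist from normalisers, and the second builds normalisers from a Lie twist. In both, $\ses$ is a twist over an effective \'etale groupoid.

\begin{prop}\label{prop:build}
Suppose that $X$ is a manifold, and give $G$ the smooth structure of Lemma~\ref{lem:G}. Let $\sN\supseteq C_c^\infty(X)$ be a set of normalisers such that the sets $E_n$, $n\in\sN$, cover $E$, and such that
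\[
 c_{n,m,k}=\Ph\bigl(P(nmk^*)\bigr)
\]
is smooth on its domain for all $n,m,k\in\sN$. Then $G$ is an \'etale Lie groupoid. There is a unique smooth structure on $E$ for which $\pi$ is a smooth principal $\T$-bundle and $u_n$ is smooth for every $n\in\sN$. With this structure, $E$ is a Lie twist.
\end{prop}

\begin{proof}
Taking phases in~\eqref{eq:three} gives
\begin{equation}\label{eq:key}
 u_n(e)\,u_m(f)=c_{n,m,k}(r(e))\,u_k(ef)
 \qquad(e\in E_n,\ f\in E_m,\ ef\in E_k).
\end{equation}
By a \emph{bump at $x$} we mean a function $b\in C_c^\infty(X)\subseteq\sN$ that equals $1$ near $x$.

\emph{The atlas.} Fix $m,k\in\sN$, a point $f_0\in E_m\cap E_k$, and a bump $b$ at $r(f_0)$. For $f$ near $f_0$, equation~\eqref{eq:key} for the pair $(r(f),f)$ reads
\[
 u_m(f)=c_{b,m,k}(r(f))\,u_k(f).
\]
So near $\Phi_k(f_0)$, the map $\Phi_m\circ\Phi_k^{-1}$ is the smooth map $(z,x)\mapsto(c_{b,m,k}(x)z,x)$. By (D1), there is a unique smooth structure on $E$ for which every $\Phi_n$, $n\in\sN$, is a diffeomorphism. The maps $(u_n,\pi)\colon E_n\to\T\times U_n$ are then equivariant diffeomorphisms, so $\pi$ is a smooth principal bundle and each $u_n$ is smooth. By Lemma~\ref{lem:chart}, any structure with these two properties makes the $\Phi_n$ diffeomorphisms. This proves uniqueness.

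Both $\pi$ and $r\colon E\to X$ are submersions. Also, a continuous map $\phi$ into $E_k$ is smooth as soon as $r\circ\phi$ and $u_k\circ\phi$ are.

\emph{The units.} If $b$ is a bump at $x$, then $\Phi_b\circ\iota$ is the identity near $\T\times\{x\}$. So $\iota$ is a diffeomorphism onto the open set $\pi^{-1}(X)$, and $X=\iota(\{1\}\times X)$ is an embedded submanifold of $E$.

\emph{The source map.} Fix $n\in\sN$, a point $e_0\in E_n$, and a real coordinate function $t$ near $s(e_0)$. Choose $b\in C_c^\infty(X)$ equal to $\exp(it)$ near $s(e_0)$. For $e$ near $e_0$, apply~\eqref{eq:key} to the pair $(e,s(e))$ and cancel $u_n(e)$:
\[
 \exp\bigl(it(s(e))\bigr)=c_{n,b,n}(r(e)).
\]
So the continuous function $t\circ s$ has a smooth exponential, and is therefore smooth near $e_0$. Hence $s\colon E\to X$ is smooth, and by (D2) so is $s\colon G\to X$. By Lemma~\ref{lem:G}, $G$ is an \'etale Lie groupoid. It follows that $s=s\circ\pi\colon E\to X$ is a submersion.

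\emph{Multiplication.} By (D3), $E^{(2)}$ is an embedded submanifold of $E\times E$. Near any given composable pair, for suitable $n,m,k\in\sN$, we have
\[
 r(ef)=r(e),\qquad u_k(ef)=\overline{c_{n,m,k}(r(e))}\,u_n(e)\,u_m(f).
\]
Both are smooth functions of $(e,f)$.

\emph{Inversion.} Fix $e_0\in E$. Choose $n,m\in\sN$ with $e_0\in E_n$ and $e_0^{-1}\in E_m$, and a bump $b$ at $r(e_0)$. For $e$ near $e_0$, using~\eqref{eq:key} for the pair $(e,e^{-1})$, we have
\[
 r(e^{-1})=s(e),\qquad u_m(e^{-1})=c_{n,m,b}(r(e))\,\overline{u_n(e)}.
\]
Both are smooth functions of $e$. So $E$ is a Lie twist.
\end{proof}

\begin{prop}\label{prop:semigroup}
Suppose that $E$ is a Lie twist and $G$ is an \'etale Lie groupoid. Let $\sS$ be the set of $n\in C_c^\infty(G;E)$ for which $\pi(\supp n)$ lies in an open bisection. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the sets $U_n$, $n\in\sS$, form a base for the topology of $G$;
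\item $\iota$ is a diffeomorphism onto $\pi^{-1}(X)$, and $\sS\cap B=P(\sS)=C_c^\infty(X)$;
\item $\sS$ is closed under adjoints, products, and multiplication by $B^\infty$ on either side.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $V$ be an open bisection and let $e_0\in\pi^{-1}(V)$. Choose $\phi\ge0$ in $C_c^\infty(\pi^{-1}(V))$ with $\phi(e_0)>0$ that vanishes on the compact set $\{z\cdot e_0:\operatorname{Re}z\le0\}$. Put
\[
 n(e)=\int_\T\bar z\,\phi(z\cdot e)\,dz .
\]
Then $n$ is smooth and equivariant, and is supported in the compact subset $\T\cdot\supp\phi$ of $\pi^{-1}(V)$. Also $\operatorname{Re}n(e_0)>0$. So $n\in\sS$ and $\pi(e_0)\in U_n\subseteq V$.

(b) By (a), $X$ is covered by sets $U_n\subseteq X$ with $n\in\sS$. For such $n$, the map $\Phi_n$ is a diffeomorphism by Lemma~\ref{lem:chart}, and $\Phi_n(\iota(z,x))=(zu_n(x),x)$ defines a diffeomorphism of $\T\times U_n$. So $\iota$ is a diffeomorphism onto the open set $\pi^{-1}(X)$. Since $b(\iota(z,x))=zb(x)$ for $b\in B$, it follows that $C_c^\infty(X)\subseteq\sS\cap B\subseteq P(\sS)$. Finally, $P(\sS)\subseteq C_c^\infty(X)$ because $X$ is a closed submanifold of $E$.

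(c) Adjoints and multiplication by $B^\infty$ are covered by the smoothness of inversion, $r$ and $s$. Let $n,m\in\sS$ be supported over open bisections $V,W$. Then $nm$ is supported in the compact set $\supp(n)\supp(m)$, which lies over the open bisection $VW$. By (D2), the submersion $r\colon\pi^{-1}(V)\to r(V)$ has a smooth section $\tau$ near each point of $r(V)$. For $r(g)$ in the domain of $\tau$, equation~\eqref{eq:one} gives
\[
 (nm)(g)=n\bigl(\tau(r(g))\bigr)\,m\bigl(\tau(r(g))^{-1}g\bigr).
\]
So $nm$ is smooth on the open set $r^{-1}(r(V))$, which contains its support.
\end{proof}

\section{Smooth Cartan triples}\label{sec:triples}

We now recall the definitions of Duwenig and Sims and deduce their theorem.

Let $B\subseteq A$ be a Cartan pair for which $X=\widehat B$ is a manifold. For a normaliser $w$, put $B_c^\infty(w)=C_c^\infty(\suppo(w^*w))$. We say that $\Ph(P(w))$ \emph{multiplies} $B_c^\infty(w)$ if, after extension by zero, its product with each element of $B_c^\infty(w)$ lies in $B_c^\infty(w)$.

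\begin{defn}[{\cite[Definition~5.9]{DS}}]
Let $\sN$ be a set of normalisers that densely spans $A$ and satisfies $C_c^\infty(X)\subseteq\sN\cap B\subseteq B^\infty$. Then $(A,B,\sN)$ is a \emph{smooth Cartan triple} if, for all $n,m,k\in\sN$:
\begin{itemize}[leftmargin=1.5cm]
\item[(N$^*$)] $nn^*,n^*n\in B^\infty$, and $nB^\infty n^*\cup n^*B^\infty n\subseteq B^\infty$;
\item[(U$^*$)] $\Ph(P(n))$ multiplies $B_c^\infty(n)$;
\item[(S$^*$)] $\Ph(P(mk^*))$ multiplies $B_c^\infty(mk^*)$;
\item[(M$^*$)] $\Ph(P(nmk^*))$ multiplies $B_c^\infty(nmk^*)$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:mult}
For a normaliser $w$, the function $\Ph(P(w))$ multiplies $B_c^\infty(w)$ if and only if it is smooth on $\suppo(P(w))$.
\end{lemma}

\begin{proof}
A function on $\suppo(w^*w)=s(U_w)$ is smooth exactly when its product with every test function on that set is smooth. The set $s(U_w)$ is the disjoint union of the open sets $U_w\cap X=\suppo(P(w))$ and $s(U_w\setminus X)$, and the extension by zero vanishes on the second.
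\end{proof}

The theorem also mentions three conditions from \cite[Definition~4.8]{DS} on a family $\{\sigma_\alpha\}$ of local sections of a twist over a Lie groupoid. They require that, for all indices, the following $\T\times X$-valued maps be smooth on their domains, which are open in $X$, $G$ and $G^{(2)}$ respectively:
\begin{itemize}[leftmargin=1.5cm]
\item[(U$^\infty$)] $x\mapsto\iota^{-1}(\sigma_\alpha(x))$;
\item[(S$^\infty$)] $\gamma\mapsto\iota^{-1}\bigl(\sigma_\alpha(\gamma)\sigma_\beta(\gamma)^{-1}\bigr)$;
\item[(M$^\infty$)] $(\gamma,\eta)\mapsto\iota^{-1}\bigl(\sigma_\alpha(\gamma)\sigma_\beta(\eta)\sigma_\delta(\gamma\eta)^{-1}\bigr)$.
\end{itemize}

The next example shows why the inclusion $\sN\subseteq C^\infty(E)$ cannot be part of the conclusion. The axioms control $|n|^2$, but not $|n|$.

\begin{example}\label{ex}
Let $A=M_2(C(\T))$ and let $B$ be the diagonal subalgebra, so that $X=\T\sqcup\T$. Let $v$ be the matrix unit in position $(1,2)$, and let $\rho(z)=|\operatorname{Im}z|$. Put
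\[
 \sN=B^\infty\cup B^\infty v\cup B^\infty v^*\cup\{\rho v\}.
\]
This set densely spans $A$, and (N$^*$) holds because $\rho^2$ is smooth. Every entry of a product of elements of $\sN$ and their adjoints has the form $\rho^jh$ with $h$ smooth. Its phase is a restriction of $\Ph(h)$, and so is smooth. By Lemma~\ref{lem:mult}, $(A,B,\sN)$ is a smooth Cartan triple.

Suppose that $E$ had a smooth structure making $\pi$ a smooth principal bundle over the Lie groupoid $G$ and making both $v$ and $\rho v$ smooth. Their quotient $\rho\circ r$ would be smooth on $E_v$. Since $r$ is a submersion of $E_v$ onto the first circle, $\rho$ would be smooth, which it is not.
\end{example}

\begin{thm}[{cf.\ \cite[Theorem~5.17]{DS}}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\ses$ be a Lie twist over an effective \'etale Lie groupoid. There is a family $\{n_\alpha\}\subseteq C_c^\infty(G;E)$ such that
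\begin{enumerate}[label=\textup{(\roman*)}]
\item the closure of each $U_{n_\alpha}$ lies in a precompact open bisection,
\item the sets $U_{n_\alpha}$ form a base for the topology of $G$, and
\item the sections $\sigma_{n_\alpha}$ satisfy \textup{(U$^\infty$)}, \textup{(S$^\infty$)} and \textup{(M$^\infty$)}.
\end{enumerate}
For every such family, the set
\[
 \sN=\{bn_\alpha: b\in C_c^\infty(X),\ \alpha\text{ arbitrary}\}\cup C_c^\infty(X)
\]
lies in $C_c^\infty(G;E)$, and $(C_r^*(G;E),C_0(X),\sN)$ is a smooth Cartan triple.

\item Let $(A,B,\sN)$ be a smooth Cartan triple with Weyl twist $\ses$. Exactly one smooth structure on $G$ extends that of $X=\widehat B$ and makes $G$ a Lie groupoid. Exactly one smooth structure on $E$ makes $\pi$ a smooth principal $\T$-bundle and makes each $n\in\sN$ smooth on $E_n$. With these structures $E$ is a Lie twist, and $nh\in C_c^\infty(G;E)$ for all $n\in\sN$ and $h\in B_c^\infty(n)$.

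\item In the situation of \textup{(2)}, an element $a\in A$ is smooth on all of $E$ if and only if $P(ka^*)$ is smooth on $\suppo(kk^*)$ for every $k\in\sN$. So a smooth principal bundle structure with $\sN\subseteq C^\infty(E)$ exists if and only if this holds for all $a\in\sN$, and it is then the structure in \textup{(2)}.
\end{enumerate}
\end{thm}

\begin{remark}
The proof in \cite{DS} characterises the structure on $E$ by smoothness of the sections $\sigma_n$. This agrees with (2). In a smooth local trivialisation, if $\sigma_n(\gamma)=(t(\gamma),\gamma)$, then $u_n(z,\gamma)=z\overline{t(\gamma)}$. So $\sigma_n$ is smooth exactly when $u_n$ is, and we show below that this is equivalent to smoothness of $n$ on $E_n$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Take the family $\sS$ of Proposition~\ref{prop:semigroup}. It satisfies (i), because a compact subset of an open bisection lies in a precompact one, and it satisfies (ii) by part (a). Each $\sigma_n$ is smooth by Lemma~\ref{lem:chart}, and $\iota^{-1}$ is smooth by part (b). So the maps in (iii) are composites of smooth maps.

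Now take any family as in the statement. By (i) it lies in $\sS$. Parts (b) and (c) give $C_c^\infty(X)\subseteq\sN\subseteq\sS$, so $\sN$ consists of normalisers and $\sN\cap B=C_c^\infty(X)$. Let $n,m,k\in\sN$ and $b\in B^\infty$. By the same two parts, the elements
\[
 nn^*,\quad n^*n,\quad nbn^*,\quad n^*bn,\quad P(n),\quad P(mk^*),\quad P(nmk^*)
\]
all lie in $P(\sS)=C_c^\infty(X)$. The phase of a smooth function is smooth on its domain, so with Lemma~\ref{lem:mult} this gives all four axioms.

It remains to check that $\sN$ densely spans. By (ii) and a partition of unity on $G$, every element of $C_c(G;E)$ is a finite sum of elements $a$, each compactly supported in $E_n$ for some $n=n_\alpha$. The function $a/n$ on $E_n$ is $\T$-invariant, so it equals $h\circ r$ for some $h\in C_c(r(U_n))$. Thus $a=hn$. Choose $b_j\in C_c^\infty(X)$ converging uniformly to $h$. Then $b_jn\in\sN$ and $b_jn\to a$ in norm.

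(2) Evaluation at a point of $E$ is a nonzero bounded functional on $A$, so it cannot vanish on all of $\sN$. Hence the sets $E_n$ cover $E$. By (M$^*$) and Lemma~\ref{lem:mult}, Proposition~\ref{prop:build} applies, and Lemma~\ref{lem:G} gives uniqueness for $G$. By~\eqref{eq:two},
\[
 n=u_n\sqrt{(nn^*)\circ r}\qquad\text{on }E_n,
\]
and $nn^*$ is smooth by (N$^*$). So for any structure on $E$ that makes $\pi$ smooth, $n$ is smooth on $E_n$ if and only if $u_n$ is. The proposition therefore gives existence and uniqueness for $E$, and shows that $E$ is a Lie twist.

Let $h\in B_c^\infty(n)$. The function $(nh)(e)=n(e)h(s(e))$ is smooth on $E_n$. It vanishes off the compact subset $\T\cdot\sigma_n(K)$ of $E_n$, where $K=(s|_{U_n})^{-1}(\supp h)$. So $nh\in C_c^\infty(G;E)$.

(3) For $k\in\sN$, equation~\eqref{eq:two} says that $P(ka^*)\circ r$ is the pointwise product of $k$ and $\bar a$ on $E_k$. On this set $k$ is smooth and nonzero, and $r$ is a submersion onto $\suppo(kk^*)$. By (D2), $a$ is smooth on $E_k$ if and only if $P(ka^*)$ is smooth on $\suppo(kk^*)$. The sets $E_k$ cover $E$, which proves the first assertion. The second follows from the uniqueness in (2).
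\end{proof}

\begin{remark}
The Lie structure was obtained from (M$^*$) alone; we used (N$^*$) only to see that $|n|$ is smooth on $E_n$. Axioms (U$^*$) and (S$^*$) are consequences of (M$^*$), because $P(bnb^*)=|b|^2P(n)$ and $P(bmk^*)=bP(mk^*)$ for every bump $b$. Similarly, (M$^\infty$) implies (U$^\infty$): take $\alpha=\beta=\delta$ and $\gamma=\eta=x$. So the family in \cite[Remark~4.20]{DS}, which fails (U$^\infty$), also fails (M$^\infty$), contrary to what is asserted there.
\end{remark}

\begin{remark}
The same argument recovers \cite[Theorem~4.21]{DS}, in which $G$ is any Lie groupoid. Suppose that continuous sections $\sigma_\alpha$ over an open cover of $G$ satisfy (M$^\infty$), and hence (U$^\infty$). Define $u_\alpha$ by $e=u_\alpha(e)\cdot\sigma_\alpha(\pi(e))$, and use the homeomorphisms $(u_\alpha,\pi)$ as charts. Then each $u_\alpha|_X$ is smooth, and
\[
 u_\alpha(e)\,u_\beta(f)=c_{\alpha,\beta,\delta}(\pi(e),\pi(f))\,u_\delta(ef)
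\]
with $c_{\alpha,\beta,\delta}$ smooth. The pair $(r(f),f)$ shows that the charts are compatible, and so $\pi$, $r\circ\pi$ and $s\circ\pi$ are submersions. The pairs $(e,f)$ and $(e,e^{-1})$ show that multiplication and inversion are smooth. In charts, $\iota$ is $(z,x)\mapsto(zu_\alpha(x),x)$, which is a smooth embedding. So $E$ is a Lie twist.
\end{remark}

\appendix

\section{Differential geometry}

For convenience we list the facts about manifolds used above. All are standard; see \cite[Chapters 1, 2, 4--6]{Lee}.

\begin{enumerate}[label=(D\arabic*),leftmargin=1.5cm]
\item Suppose that a Hausdorff space is covered by open sets, each with a homeomorphism onto an open subset of a fixed manifold, and that all transition maps are smooth. Then it has a unique smooth structure for which these homeomorphisms are diffeomorphisms.
\item A submersion $p$ has a smooth local section through each point of its domain. So if $p$ is surjective, then a map $\phi$ on its codomain is smooth if and only if $\phi\circ p$ is smooth. A submersion with discrete fibres is a local diffeomorphism.
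\item The fibred product of two submersions into the same manifold is an embedded submanifold of the Cartesian product. A smooth map taking values in an embedded submanifold is smooth as a map into that submanifold.
\item Each neighbourhood of a point of a manifold $M$ contains the support of a nonnegative function in $C_c^\infty(M)$ that equals $1$ near the point. The space $C_c^\infty(M)$ is uniformly dense in $C_0(M)$.
\end{enumerate}

A \emph{smooth principal $\T$-bundle} is a map $\pi\colon E\to G$ of manifolds, with a $\T$-action on $E$, such that each point of $G$ has an open neighbourhood $U$ admitting an equivariant diffeomorphism $\pi^{-1}(U)\to\T\times U$ over $U$. In particular, the action is smooth and $\pi$ is a submersion.

\end{document}
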